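\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sign}{sign}

\title{Adam Provably Outperforms SGD on Language Models}
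\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that Adam needs polynomially fewer steps than stochastic gradient descent (SGD) for next-token prediction. The gap is well documented in practice, but existing separations concern specially built objectives, or simplified models trained with exact gradients. We consider the cross-entropy loss, a vocabulary of size $V$, and data with a Zipfian tail. For any fixed transformer architecture with smooth activations, mini-batch Adam with its default momentum parameters finds an $\epsilon$-stationary point in $\ell_1$ norm using $\polylog V$ steps and $V\polylog V$ tokens. In contrast, $T$ steps of SGD with batch size $B$, momentum, and any stepsize rule either blow up or remain non-stationary and $\Omega(\log V)$ above the Bayes risk, as long as $BT^5\le V^{2-\delta}$. The key to our analysis is that the sampling noise on frequent tokens cannot be cancelled, which caps the stepsize available to rare tokens. Moreover, we remove the blow-up alternative for unigram and bigram models. There Adam reaches the Bayes risk in $\polylog V$ steps, while SGD with the same batch size needs polynomially many steps, however large its stepsizes are.
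\end{abstract}

\section{Introduction}

In this paper, we study the next-token prediction problem
\begin{align}\label{eq:problem}
\min_\theta\;\big\{f(\theta)=\E_{(x,y)}[-\log p_\theta(y\mid x)]\big\},
\end{align}
where $x$ is a context and $y$ is one of $V$ tokens. Adam \citep{kb} is the standard optimizer for \eqref{eq:problem}, and SGD is usually much slower. Experiments have located the gap fairly precisely. It grows with the batch size \citep{k23} and nearly closes for very small batches \citep{marek,sreck}. It is driven by the many rare tokens of natural language \citep{k24}, and adaptivity in the last layer accounts for much of it \citep{zhao}.

The general convergence theory of Adam does not predict this gap. \citet{ljr} proved that Adam converges under a generalized smoothness condition, and pointed out that SGD has the same $\cO(\epsilon^{-4})$ complexity there. They left open why Adam is better for training transformers, and asked for a reasonable setting in which it provably wins. Several separations have been found since. However, they use hard functions designed for the purpose, or analyze sign descent with exact gradients on a linear model. See Section~\ref{sec:related} for details.

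We prove a separation on \eqref{eq:problem} itself, with mini-batch gradients and the unmodified Adam update. Our upper bound assumes no smoothness or noise condition on $f$, since both can be verified from the architecture. Our lower bound holds for a large family of competitors. It only requires that the output layer be trained with scalar stepsizes, which may depend on the data in any causal way. The rest of the network may be trained by any method, including Adam.

The main difficulty is to rule out all stepsize rules. Rare tokens have gradients of order $1/V$, so SGD needs very large steps to learn them quickly. Instability alone is not an obstruction, since steps far above the stability threshold can accelerate gradient descent \citep{ap,wbty}. We show instead that the fresh token counts in a mini-batch are far from every low-dimensional subspace fixed in advance. Hence no combination of past gradients can cancel them, and a large step scatters the logits of the frequent tokens. For $n$-gram models we further show that this damage cannot be repaired quickly, because the softmax lets each later step reach only a few of the scattered tokens.

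\subsection{Contributions}
Our main results are the following.
\begin{itemize}
\item For every transformer with smooth activations and every data distribution, Adam reaches an $\ell_1$-stationary point in a number of steps that is polylogarithmic in $V$. The batch size is nearly linear in the number of parameters.
\item For every network with an output bias and every distribution with a Zipfian tail, SGD either blows up or stalls when $BT^5\le V^{2-\delta}$. Without momentum this holds when $BT^2\le V^{2-\delta}$, which rules out a linear speedup from large batches.
\item For $n$-gram models, we prove a lower bound with no stability condition. This gives an unconditional separation in excess risk for unigram and bigram models, between $\polylog V$ and $V^{1/8-\delta}$ steps.
\end{itemize}

\section{Related work}\label{sec:related}

\paragraph{Convergence of Adam.}
The analysis of \citet{ljr} was extended to second-moment noise conditions by \citet{jin26b}, and \citet{zhang26} study how convergence depends on the momentum parameters. Our upper bound follows a different line, which treats sign descent as steepest descent in $\ell_\infty$ norm \citep{bernstein,balles} and Adam as a method adapted to this geometry \citep{xml}. The observation that Adam approximates sign descent when gradients vary slowly is also used by \citet{zzc}. Our proof for Adam combines these ideas. The main technical novelty of this paper is in the lower bounds.

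\paragraph{Separations from SGD.}
Adaptive methods have been separated from SGD under non-uniform smoothness \citep{wang24}, under coordinate-wise smoothness with $\ell_1$ stationarity \citep{jmm}, and in the dependence on the failure probability \citep{jin26a}. \citet{das} quantify the benefit of Adam on nearly diagonal quadratics. The hard instances in these works are not language models.

\paragraph{Class imbalance.}
The mechanism we study is due to \citet{k24}. They identified it experimentally, and compared gradient flow with sign flow on a simplified problem. \citet{kbach} derive scaling laws for deterministic gradient descent and sign descent on a linear bigram model with the square loss. \citet{yadav} compare sign descent with normalized gradient descent on a softmax unigram model with exact gradients, and discuss the obstacles to treating Adam. These three works are the closest to ours. To our knowledge, no earlier result separates stochastic Adam from SGD with arbitrary stepsizes and momentum on the cross-entropy loss, even for the unigram model.

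\section{Preliminaries}

\noindent\textbf{Notation.}
We write $[V]=\{1,\dots,V\}$ and $\iota:=\log V$, with $V\ge3$. The norms $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are entry-wise, also for matrices. Squares, square roots and quotients of vectors are coordinate-wise. We write $\Ent(y)$ and $\Ent(y\mid x)$ for entropy and conditional entropy. The latter is the Bayes risk, so $f\ge \Ent(y\mid x)$.

\subsection{Description of the model and the algorithms}

The context $x$ has law $\mu$ on a finite set $\cX$, and the next token has law $P(\cdot\mid x)$. The parameter $\theta=(W,\omega)\in\R^d$ consists of a \emph{head} $W\in\R^{V\times k}$ and a \emph{body} $\omega$. The body produces features $h(\omega;x)\in\R^k$, and
\[
z(x)=Wh(\omega;x),\qquad p_\theta(\cdot\mid x)=\operatorname{softmax}(z(x)).
\]
The model has an \emph{output bias} if its last feature is the constant $1$. In that case $b$ denotes the last column of $W$. The model is \emph{tabular} if it has no body and $h(x)$ is the indicator vector of $x$. Tabular models are the $n$-gram models with a softmax parametrization.

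Each step draws $B$ fresh independent pairs $(x,y)$, and $g_t$ is the average gradient of $-\log p_\theta(y\mid x)$ over them at $\theta_t$. All methods start from $W_1=0$ and $\norm{\omega_1}_\infty\le1$. Adam is given in Algorithm~\ref{alg:adam}.

\begin{algorithm}[h]
\caption{\textsc{Adam}}\label{alg:adam}
\begin{algorithmic}[1]
\State \textbf{Input:} $\beta_1,\beta_2,\eta,\lambda,B,T,\theta_1$. Set $m_0=v_0=0$.
\For{$t=1,\dots,T$}
\State $m_t=\beta_1m_{t-1}+(1-\beta_1)g_t$ and $v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2$
\State $\hat m_t=m_t/(1-\beta_1^t)$ and $\hat v_t=v_t/(1-\beta_2^t)$
\State $\theta_{t+1}=\theta_t-\eta u_t$, where $u_t=\hat m_t/(\sqrt{\hat v_t}+\lambda)$
\EndFor
\end{algorithmic}
\end{algorithm}

We compare it with the following family. Let $\Gamma_t$ be the part of $g_t$ that belongs to the head.

\begin{definition}\label{def:scalar}
A \emph{scalar-step method} updates the head by
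\[
W_{t+1}=W_t-\sum_{s\le t}\alpha_{t,s}\Gamma_s,\qquad 0\le\alpha_{t,s}\le\max_{j\le t}\eta_j,\qquad \eta_j:=\alpha_{j,j}.
\]
The scalars $\alpha_{t,s}$ and the new body $\omega_{t+1}$ may be any functions of the data distribution, the first $t$ batches, and independent internal randomness. The method is \emph{momentum-free} if $\alpha_{t,s}=0$ for $s<t$.
\end{definition}

This covers SGD with heavy-ball or Nesterov momentum, any stepsizes, and any momentum parameters in $[0,1]$. It also covers clipping or normalizing the update, AdaGrad-Norm, line searches, and layer-wise stepsizes.

\subsection{Assumptions}

\subsubsection{Model class}
The first assumption is used only for Adam.

\begin{assumption}\label{ass:model}
The map $h(\cdot;x)$ is twice continuously differentiable. There are $A\ge1$ and $\rho\ge0$ such that for all $x$, $\omega$ and $\norm{v}_\infty\le1$,
\[
\max\big\{\norm{h}_1,\ \norm{D_\omega h[v]}_1,\ \norm{D_\omega^2h[v,v]}_1\big\}\le A(1+\norm{\omega}_\infty)^\rho .
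\]
\end{assumption}

Tabular models satisfy it with $A=1$ and $\rho=0$. The following proposition, proved in Appendix~\ref{app:model}, covers transformers.

\begin{proposition}\label{prop:transformer}
Consider a transformer of fixed depth, width and context length, with a trainable embedding table that is not tied to the head. Suppose it is built from linear layers, residual connections, softmax attention, GELU or SiLU activations, and layer or RMS normalization with a positive stabilizer. Then $d=\cO(V)$, and Assumption~\ref{ass:model} holds with $A$ and $\rho$ independent of $V$.
\end{proposition}

\subsubsection{Data distribution}
Let $q_c:=1/(cH_V)$ be Zipf's law on $[V]$, where $H_V=\sum_{c\le V}1/c\le\iota+1$.

\begin{assumption}\label{ass:data}
There is $\nu\in(0,1]$ such that $P(c\mid x)\ge\nu q_c$ for all $c$ and $x$.
\end{assumption}

In other words, a fraction $\nu$ of the next tokens comes from a Zipfian background. The other tokens may depend on the context in any way. We treat $\nu$ as a constant.

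\section{Results}\label{sec:results}

We first define some constants. Fix $0\le\beta_1<\sqrt{\beta_2}<1$, which includes the default choice $(0.9,0.999)$, and let
\[
C:=\big((1-\beta_2)(1-\beta_1^2/\beta_2)\big)^{-1/2},\qquad C_\beta:=3C^2/(1-\sqrt{\beta_2})^2 .
\]
For $D\ge1$, define the benchmark
\[
f_D^\circ:=\sup_\omega\min_{\norm{W}_\infty\le D}f(W,\omega).
\]
For a frozen body, this is the loss of the best head of size $D$. Under Assumption~\ref{ass:data} and with $D=\log(V^2/\nu)$, we can use log-probabilities as weights. This gives $f_D^\circ\le\Ent(y)$ for models with an output bias, and $f_D^\circ=\Ent(y\mid x)$ for tabular models. The proof of the following theorem is in Appendix~\ref{app:adam}.

\begin{theorem}\label{thm:adam}
Suppose Assumption~\ref{ass:model} holds. For $0<\epsilon\le1$ and $D\ge1$, let
\[
\tau:=D(2\iota/\epsilon)^C,\qquad G:=4A(2+C\tau)^{\rho+1},\qquad \epsilon':=\epsilon/(6C_\beta\tau).
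\]
Choose $T=\lceil\tau G^2/\epsilon'\rceil$, $\eta=\tau/T$, $B\ge dG^2/\epsilon'^2$ and $0<\lambda\le\epsilon'/d$. Then Adam satisfies $\norm{\theta_t}_\infty\le1+C\tau$ for all $t\le T+1$, and
\[
\frac1T\sum_{t=1}^T\E\norm{\nabla f(\theta_t)}_1\le\epsilon,\qquad \E f(\theta_{T+1})\le f_D^\circ+\epsilon .
\]
\end{theorem}

Note that $T$ does not depend on $d$, and depends on $V$ only through $\log V$. The $\ell_1$ norm has a concrete meaning here. The bias gradient is $\nabla_bf=\E_x[p_\theta(\cdot\mid x)-P(\cdot\mid x)]$, so $\norm{\nabla_bf}_1$ is twice the total variation distance between the predicted and the true token frequencies.

Next we give the lower bound. For $\delta\in(0,1]$, we say that a run has \emph{blown up by time $t$} if $\norm{b_s}_\infty$ or $\max_x\norm{h(\omega_s;x)}_1$ exceeds $V^{\delta/16}$ for some $s\le t$. The proof of the next theorem is in Appendix~\ref{app:sgd}.

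\begin{theorem}\label{thm:sgd}
Suppose Assumption~\ref{ass:data} holds, $\delta\in(0,1]$, and $V\ge V_0(\delta,\nu)$. Run a scalar-step method on any model with an output bias. Suppose that
\[
BT^5\le V^{2-\delta},\qquad\text{or that the method is momentum-free and}\quad BT^2\le V^{2-\delta}.
\]
Then with probability at least $1-1/V$, for every $t\le T+1$, either the run has blown up by time $t$ or
\[
\norm{\nabla f(\theta_t)}_1\ge\frac{\nu\delta}{5}\qquad\text{and}\qquad f(\theta_t)\ge\Ent(y\mid x)+\frac{\nu\delta^2}{70}\log V .
\]
\end{theorem}

The proof shows more: the loss can be lowered by the stated amount by changing only the output bias. Combining the two theorems with Proposition~\ref{prop:transformer} and $D=\log(V^2/\nu)$ gives the separation.

\begin{corollary}\label{cor:transformer}
Fix a transformer as in Proposition~\ref{prop:transformer} with an output bias, and fix $\epsilon\in(0,1]$ and $\delta\in(0,1/5)$. Under Assumption~\ref{ass:data}, for all large $V$ there is a batch size $B=V\polylog V$ with the following properties.
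\begin{enumerate}
\item In $\polylog V$ steps, and without blowing up, Adam reaches $\E\norm{\nabla f}_1\le\epsilon$ at a uniformly random iterate and $\E f\le\Ent(y)+\epsilon$ at the last iterate.
\item With batch size at most $B$, every scalar-step method satisfies the conclusion of Theorem~\ref{thm:sgd} for its first $V^{1/5-\delta}$ steps.
\end{enumerate}
\end{corollary}

The separation in stationarity holds for every distribution satisfying Assumption~\ref{ass:data}. The separation in loss holds whenever the mutual information $\Ent(y)-\Ent(y\mid x)$ is at most $\nu\delta^2\iota/100$. For a frozen body, Theorem~\ref{thm:adam} compares Adam with the best bounded head. We do not claim that Adam finds the global minimum of a general transformer.

These results agree with the observed role of the batch size. Without blowing up, momentum-free SGD needs $BT\ge\sqrt B\,V^{1-\delta/2}$ tokens to beat the bounds of Theorem~\ref{thm:sgd}. On the other hand, consider a frozen body and $B=1$. The classical bound for convex problems \citep{njls} gives an expected excess loss of $\cO(AD\sqrt{d/T})$ over $f_D^\circ$ at a random iterate. So for fixed width, SGD with batch size one matches the token count of Adam up to logarithmic factors. The advantage of Adam in this setting is that it can use these tokens in a few large batches.

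\begin{remark}
The small $\lambda$ in Theorem~\ref{thm:adam} is essential. If $\norm{h}_1\le\Lambda$, each Adam step moves the head by at most $2\Lambda\eta/\lambda$ in $\ell_1$ norm. By Lemmas~\ref{lem:neglect} and~\ref{lem:cost} below, Adam itself stalls if $2\Lambda^2\eta T/\lambda\le V^{1-\delta/4}$. Thus a polylogarithmic run with $\eta\le1$ needs $\lambda$ to be nearly as small as $1/V$. This is consistent with the absence of a gap in the bounds of \citet{ljr}, which are polynomial in $1/\lambda$.
\end{remark}

\section{Analysis}

\subsection{Adam in the $\ell_\infty$ geometry}
A change of size one in every weight changes each logit by an amount that does not depend on $V$. This leads to the following lemma, proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:smooth}
Under Assumption~\ref{ass:model}, let $G=4A(1+R)^{\rho+1}$. For $\norm{\theta}_\infty,\norm{\theta'}_\infty\le R$, every single-sample gradient at $\theta$ has $\ell_1$ norm at most $G$, and $\norm{\nabla f(\theta)-\nabla f(\theta')}_1\le G^2\norm{\theta-\theta'}_\infty$.
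\end{lemma}

Adam moves each coordinate by at most $C\eta$ per step. Hence the iterates stay in a box whose size is known in advance, and the gradient changes little within the memory of $m_t$ and $v_t$. With a large batch, each step then lowers $f$ by almost $\eta\norm{\nabla f}_1$. The rare tokens contribute to this decrease in proportion to their total mass.

\subsection{Small steps neglect the rare tokens}
From now on we fix $\delta\in(0,1]$, set $M:=V^{1-\delta/4}$, and take $V$ large in terms of $\delta$ and $\nu$.

\begin{definition}
The parameter $\theta$ \emph{neglects the tail} on $\cX'\subseteq\cX$ if there is a set $\cS$ of at most $M$ tokens such that $p_\theta(c\mid x)\le15/V$ for all $c\notin\cS$ and $x\in\cX'$.
\end{definition}

The next two lemmas say when this happens and what it costs. Their proofs are in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:neglect}
The tail is neglected on $\cX'$ if either (a) $\sum_c\max_{x\in\cX'}|z_c(x)|\le M$, or (b) outside a set of at most $M$ tokens, $z_c(x)$ does not depend on $c$ for any $x\in\cX'$.
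\end{lemma}

\begin{lemma}\label{lem:cost}
Suppose Assumption~\ref{ass:data} holds and the tail is neglected on $\cX'$. Then there is a set $\cN$ of tokens such that, for every $x\in\cX'$,
\begin{enumerate}
\item $P(\cN\mid x)-p_\theta(\cN\mid x)\ge\nu\delta/10$;
\item adding $\delta\iota/8$ to the logits in $\cN$ lowers the expected loss given $x$ by at least $\nu\delta^2\iota/70$.
\end{enumerate}
\end{lemma}

The gradient of the loss with respect to the logits has $\ell_1$ norm at most $2$. So with bounded features, a scalar-step method escapes condition (a) only if its coefficients $\alpha_{t,s}$ sum to about $M$.

\subsection{Warm-up: SGD without momentum}
We first argue informally. The bias gradient of a frequent token has sampling noise of order $1/\sqrt B$. If that bias stays bounded, then $\eta_t\lesssim\sqrt B$. The stepsizes therefore sum to at most about $T\sqrt B$, and the tail is neglected when $T\sqrt B\ll M$. This is the condition $BT^2\le V^{2-\delta}$.

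\subsection{Extension to general scalar-step methods}
A method that chooses its coefficients after seeing the batch can use past gradients to cancel the noise of any one token. The following lemma shows that it cannot do so for many tokens at once. Its proof, in Appendix~\ref{app:prob}, is a net and small-ball argument of the kind used in random matrix theory \citep{rv}.

\begin{lemma}\label{lem:slab}
Let $V\ge10$, let $r\ge2$ and $n\ge1$ be integers, and set $J=\lceil8r\iota\rceil$ and $K=nJ$. Suppose $K\le V/2$, and let $\cC=\{K+1,\dots,2K\}$. Let $N\in\R^V$ count $m\le2V^2$ independent draws from $q$, and suppose
\[
1\le w\le\frac1{230\,\iota}\sqrt{\frac{m}{n^3r}} .
\]
Fix a subspace $\cL\subseteq\R^V$ of dimension at most $r$. With probability at least $1-V^{-7}$, every $v\in\cL$ satisfies $|N_c-v_c|\le w$ for fewer than $J$ tokens $c\in\cC$.
\end{lemma}

We apply it with $\cL$ containing all past bias gradients. The conclusion is uniform over $\cL$, so it does not matter how the coefficients are chosen.

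\section{Arbitrary stepsizes on $n$-gram models}

Theorem~\ref{thm:sgd} leaves one option open. SGD might take a huge step to learn the rare tokens, let the frequent ones blow up, and repair them afterwards. In this section, we rule this out for tabular models.

\subsection{Analysis}
Fix a context and consider the largest step of the run. If it is huge, it spreads the logits of the frequent tokens over a wide range, at random. A later step can push a token down only if that token has non-negligible probability, so its logit must be close to the log-partition function.

Until this first happens, the logit of the token is an almost linear function of the token counts. Moreover, the coefficient of the noise from the largest step never decreases. Thus the tokens that first come close at a given time all have their noise near one low-dimensional subspace. By Lemma~\ref{lem:slab}, there are few of them. Hence many frequent tokens never regain any noticeable probability, and the loss at this context ends up larger than it was at initialization. The details are in Appendix~\ref{app:tabular}.

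\subsection{Guarantees for $n$-gram models}

\begin{theorem}\label{thm:tabular}
Suppose Assumption~\ref{ass:data} holds, $\delta\in(0,1]$, and $V\ge V_0(\delta,\nu)$. For any $B$ and $T$, let $\cX_\delta:=\{x:B\mu(x)T^8\le V^{2-\delta}\}$. Then every scalar-step method on the tabular model satisfies
\[
\E\Big[\min_{t\le T+1}f(\theta_t)\Big]\ge\Ent(y\mid x)+\frac{\nu\delta^2}{100}\,\mu(\cX_\delta)\log V .
\]
\end{theorem}

There is no condition on the size of the steps or of the iterates. The proof treats each context separately, so the bound also holds if every context has its own coefficients $\alpha_{t,s}$.

\begin{corollary}\label{cor:bigram}
Suppose Assumption~\ref{ass:data} holds, and fix $\epsilon\in(0,1]$ and $\delta\in(0,1/8)$. Consider the unigram model ($|\cX|=1$, $d=V$), or the bigram model with Zipfian contexts ($\cX=[V]$, $\mu=q$, $d=V^2$). For all large $V$ there is a batch size $B=d\polylog V$ with which Adam reaches expected excess risk $\epsilon$ in $\polylog V$ steps. With batch size at most $B$, every scalar-step method has expected excess risk at least $\nu\delta^3\iota/200$ throughout its first $V^{1/8-\delta}$ steps.
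\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:adam} with $D=\log(V^2/\nu)$. For the second, $BT^8\le dV^{1-2\delta}$ for large $V$. In the unigram model this gives $\cX_\delta=\cX$. In the bigram model, $\cX_\delta$ contains every $x\ge V^{1-\delta}$, and these contexts have mass at least $\delta/2$. Now apply Theorem~\ref{thm:tabular}.
\end{proof}

\section{Conclusion and future works}

We showed that a Zipfian tail separates Adam from SGD on next-token prediction. Adam needs a number of steps polylogarithmic in the vocabulary size, while scalar stepsizes in the output layer force polynomially many. The results are asymptotic in $V$, and the logarithmic factors in Theorem~\ref{thm:adam} are far too large to predict practical step counts. Several questions remain open.

\paragraph{Exact gradients.}
Our lower bounds use sampling noise, and Theorem~\ref{thm:sgd} says nothing for $B\ge V^2$. Experiments show a gap with full batches as well. Proving it for arbitrary stepsizes requires another argument.

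\paragraph{Blow-up in deep models.}
For transformers our lower bound is a dichotomy. We have excluded recovery from a blow-up only for tabular models. Extending this to deep models seems to require control of how the body is tr	rained.

\paragraph{Optimal exponents.}
We do not expect the powers $T^5$ and $T^8$ to be tight. It would be interesting to determine the largest batch size at which SGD with momentum is still token-efficient.

\begin{thebibliography}{99}\small
\bibitem[Altschuler and Parrilo(2025)]{ap} J.~Altschuler and P.~Parrilo. Acceleration by stepsize hedging: Silver stepsize schedule for smooth convex optimization. \emph{Mathematical Programming}, 2025.
\bibitem[Balles et~al.(2020)]{balles} L.~Balles, F.~Pedregosa, and N.~Le Roux. The geometry of sign gradient descent. arXiv:2002.08056, 2020.
\bibitem[Bernstein et~al.(2018)]{bernstein} J.~Bernstein, Y.-X. Wang, K.~Azizzadenesheli, and A.~Anandkumar. signSGD: Compressed optimisation for non-convex problems. \emph{ICML}, 2018.
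\bibitem[Das et~al.(2024)]{das} R.~Das, N.~Agarwal, S.~Sanghavi, and I.~Dhillon. Towards quantifying the preconditioning effect of Adam. arXiv:2402.07114, 2024.
\bibitem[Jiang et~al.(2024)]{jmm} R.~Jiang, D.~Maladkar, and A.~Mokhtari. Provable complexity improvement of AdaGrad over SGD: Upper and lower bounds in stochastic non-convex optimization. arXiv:2406.04592, 2024.
\bibitem[Jin et~al.(2026a)]{jin26a} R.~Jin, Y.~Liang, and S.~Zou. Why Adam can beat SGD: Second-moment normalization yields sharper tails. arXiv:2603.03099, 2026.
\bibitem[Jin et~al.(2026b)]{jin26b} R.~Jin, D.~Cheng, L.~Chen, J.~Luo, H.~Zhou, and Y.~Zhang. Adam under generalized smoothness with second-moment-type stochastic gradients. arXiv:2609.37787, 2026.
\bibitem[Kingma and Ba(2015)]{kb} D.~Kingma and J.~Ba. Adam: A method for stochastic optimization. \emph{ICLR}, 2015.
\bibitem[Kunstner and Bach(2025)]{kbach} F.~Kunstner and F.~Bach. Scaling laws for gradient descent and sign descent for linear bigram models under Zipf's law. Preprint, 2025.
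\bibitem[Kunstner et~al.(2023)]{k23} F.~Kunstner, J.~Chen, J.~W. Lavington, and M.~Schmidt. Noise is not the main factor behind the gap between SGD and Adam on transformers, but sign descent might be. \emph{ICLR}, 2023.
\bibitem[Kunstner et~al.(2024)]{k24} F.~Kunstner, A.~Milligan, R.~Yadav, M.~Schmidt, and A.~Bietti. Heavy-tailed class imbalance and why Adam outperforms gradient descent on language models. \emph{NeurIPS}, 2024.
\bibitem[Li et~al.(2023)]{ljr} H.~Li, A.~Jadbabaie, and A.~Rakhlin. Convergence of Adam under relaxed assumptions. arXiv:2304.13972, 2023.
\bibitem[Marek et~al.(2025)]{marek} M.~Marek, S.~Lotfi, A.~Somasundaram, A.~G. Wilson, and M.~Goldblum. Small batch size training for language models: When vanilla SGD works, and why gradient accumulation is wasteful. Preprint, 2025.
\bibitem[Nemirovski et~al.(2009)]{njls} A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. \emph{SIAM Journal on Optimization}, 2009.
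\bibitem[Rudelson and Vershynin(2008)]{rv} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Advances in Mathematics}, 2008.
\bibitem[Sre\'ckovi\'c et~al.(2025)]{sreck} T.~Sre\'ckovi\'c, J.~Geiping, and A.~Orvieto. Is your batch size the problem? Revisiting the Adam-SGD gap in language modeling. Preprint, 2025.
\bibitem[Wang et~al.(2024)]{wang24} B.~Wang, H.~Zhang, Q.~Meng, R.~Sun, Z.-M. Ma, and W.~Chen. On the convergence of Adam under non-uniform smoothness: Separability from SGDM and beyond. Preprint, 2024.
\bibitem[Wu et~al.(2024)]{wbty} J.~Wu, P.~Bartlett, M.~Telgarsky, and B.~Yu. Large stepsize gradient descent for logistic loss: Non-monotonicity of the loss improves optimization efficiency. \emph{COLT}, 2024.
\bibitem[Xie et~al.(2025)]{xml} S.~Xie, M.~A. Mohamadi, and Z.~Li. Adam exploits $\ell_\infty$-geometry of loss landscape via coordinate-wise adaptivity. \emph{ICLR}, 2025.
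\bibitem[Yadav et~al.(2025)]{yadav} R.~Yadav, S.~Xie, T.~Wang, and Z.~Li. Provable benefit of SignGD: A minimal model under heavy-tailed class imbalance. arXiv:2512.00763, 2025.
\bibitem[Zhang et~al.(2024)]{zzc} C.~Zhang, D.~Zou, and Y.~Cao. The implicit bias of Adam on separable data. \emph{NeurIPS}, 2024.
\bibitem[Zhang et~al.(2026)]{zhang26} Y.~Zhang, B.~Li, C.~Chen, Z.-Q. Luo, and R.~Sun. Adam converges without any modification on update rules. arXiv:2603.02092, 2026.
\bibitem[Zhao et~al.(2025)]{zhao} R.~Zhao, D.~Morwani, D.~Brandfonbrener, N.~Vyas, and S.~Kakade. Deconstructing what makes a good optimizer for language models. \emph{ICLR}, 2025.
\end{thebibliography}

\appendix

\section{Probabilistic lemmas}\label{app:prob}

We use two standard facts. First, a binomial variable $X$ with mean $\bar m$ satisfies the Chernoff bounds $\Pro(X\le\bar m/2)\le e^{-\bar m/8}$ and $\Pro(X\ge2\bar m)\le e^{-\bar m/3}$. Second, a ball of radius $R$ in a normed space of dimension at most $r$ has a $1$-net with at most $(1+2R)^r$ points. We also need the following well-known estimates.

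\begin{lemma}\label{lem:poisson}
Let $N$ count $m\ge1$ independent draws from $q$, and let $\tilde N_c$ be independent Poisson variables with means $mq_c$. Then $\Pro(N\in E)\le e\sqrt m\,\Pro(\tilde N\in E)$ for every set $E$. Moreover, every atom of a Poisson law with mean $\sigma$ has mass at most $1/\sqrt\sigma$.
\end{lemma}

\begin{proof}
Given $\sum_c\tilde N_c=m$, the vector $\tilde N$ has the law of $N$. This event has probability $e^{-m}m^m/m!\ge1/(e\sqrt m)$. For the second claim, Fourier inversion and $1-\cos t\ge2t^2/\pi^2$ bound every atom by $\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\sigma(1-\cos t)}\,dt\le\sqrt{\pi/(8\sigma)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
Fix $\cJ\subseteq\cC$ with $|\cJ|=J$. Suppose some $v\in\cL$ is within $w$ of $N$ on $\cJ$. Since $w\le m$, the restriction of $v$ to $\cJ$ has $\ell_\infty$ norm at most $2m$. The restrictions of $\cL$ to $\cJ$ form a space of dimension at most $r$. Its $\ell_\infty$ ball of radius $2m$ has a fixed $1$-net with at most $(5m)^r$ points. So $N$ is within $w+1$ of a net point on all of $\cJ$.

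We have $K\le9nr\iota$ and $H_V\le2\iota$. Hence $mq_c\ge m/(4K\iota)\ge m/(36nr\iota^2)$ for $c\in\cC$. An interval of length $2(w+1)$ contains at most $2w+3\le5w$ integers. By Lemma~\ref{lem:poisson}, $\tilde N_c$ lies in such an interval with probability at most
\[
5w\cdot6\iota\sqrt{nr/m}\le\frac{30}{230\,n}\le\frac{e^{-2}}n .
\]
There are $\binom KJ\le(en)^J$ choices of $\cJ$. By the union bound and Lemma~\ref{lem:poisson}, the failure probability is at most
\[
(en)^J\,(5m)^r\,e\sqrt m\,(e^{-2}/n)^J\le(5m)^{r+1}e^{-J}\le V^{3(r+1)-8r}\le V^{-7},
\]
where we use $5m\le V^3$ and $r\ge2$.
\end{proof}

\section{Proofs related to the model class}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:transformer}]
Call a $C^2$ map between Euclidean spaces \emph{moderate} if it and its first two derivatives are bounded by a polynomial in the norm of the input. By the chain and product rules, moderate maps are closed under composition, concatenation, sums and products. Linear and bilinear maps, the softmax, GELU and SiLU are moderate. So is $u\mapsto u/\sqrt{\norm{u}_2^2+\epsilon_0}$ for $\epsilon_0>0$, and hence so are the normalization layers.

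Therefore the features are a moderate function $\varphi$ of the non-embedding weights and the embedding vectors of the context tokens. The map $\varphi$ and the dimension of its input do not involve $V$. We have $h(\omega;x)=\varphi(\Pi_x\omega)$, where $\Pi_x$ selects coordinates, possibly with repetition. Since $\norm{\Pi_xv}_\infty\le\norm{v}_\infty$, Assumption~\ref{ass:model} holds with constants that depend only on $\varphi$. Only the embedding table and the head grow with $V$, so $d=\cO(V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Fix $(x,y)$ and let $\ell=-\log p_\theta(y\mid x)$. Dots denote derivatives along a direction of $\ell_\infty$ norm at most $1$. Let $A_0=A(1+R)^\rho$ and $\bar A=(1+R)A_0=G/4$. Differentiating $z_c=\langle W_c,h\rangle$ gives
\[
|\dot z_c|\le A_0+RA_0=\bar A,\qquad |\ddot z_c|\le2A_0+RA_0\le2\bar A .
\]
Write $p=p_\theta(\cdot\mid x)$, and let $e_y$ be the indicator vector of $y$. Then
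\[
\dot\ell=\langle p-e_y,\dot z\rangle,\qquad \ddot\ell=\operatorname{Var}_{c\sim p}(\dot z_c)+\langle p-e_y,\ddot z\rangle .
\]
Since $\norm{p-e_y}_1\le2$, we get $|\dot\ell|\le2\bar A$ and $|\ddot\ell|\le\bar A^2+4\bar A\le5\bar A^2$. The first bound gives $\norm{\nabla\ell}_1\le G$. By polarization, the second gives $|\nabla^2\ell[v,v']|\le10\bar A^2\le G^2$ whenever $\norm v_\infty,\norm{v'}_\infty\le1$. Integrating along the segment from $\theta'$ to $\theta$ and averaging over $(x,y)$ completes the proof.
\end{proof}

\section{Convergence analysis of Adam}\label{app:adam}

\subsection{Useful lemmas for Adam}
Let $\beta:=\sqrt{\beta_2}$. We can write $\hat m_t=\sum_{s\le t}\phi_{t,s}g_s$ and $\hat v_t=\sum_{s\le t}\psi_{t,s}g_s^2$, with the probability weights
\[
\phi_{t,s}=\frac{(1-\beta_1)\beta_1^{t-s}}{1-\beta_1^t},\qquad \psi_{t,s}=\frac{(1-\beta_2)\beta_2^{t-s}}{1-\beta_2^t}.
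\]
They satisfy $\phi_{t,s}\le\beta_1^{t-s}\le\beta^{t-s}$ and $(1-\beta_2)\beta_2^{t-s}\le\psi_{t,s}\le\beta^{2(t-s)}$.

\begin{lemma}\label{lem:sign}
For every $t$, we have $\norm{u_t}_\infty\le C$ and
\[
\langle\nabla f(\theta_t),u_t\rangle\ge\norm{\nabla f(\theta_t)}_1-2C\sum_{s\le t}\beta^{t-s}\norm{g_s-\nabla f(\theta_t)}_1-Cd\lambda .
\]
\end{lemma}

\begin{proof}
Fix a coordinate and drop its index. By Cauchy--Schwarz, $\hat m_t^2\le\hat v_t\sum_s\phi_{t,s}^2/\psi_{t,s}\le C^2\hat v_t$. Hence $|u_t|\le C$.

Let $a$ be this coordinate of $\nabla f(\theta_t)$, and let $\xi=\sum_s\beta^{t-s}|g_s-a|$. Then $|\hat m_t-a|\le\xi$. By the triangle inequality in the $\psi$-weighted Euclidean norm,
\[
\big|\sqrt{\hat v_t}-|a|\big|\le\Big(\sum_s\psi_{t,s}(g_s-a)^2\Big)^{1/2}\le\xi .
\]
Since $(\sqrt{\hat v_t}+\lambda)u_t=\hat m_t$, we obtain
\[
au_t=\sign(a)\,\hat m_t+\sign(a)\big(|a|-\sqrt{\hat v_t}-\lambda\big)u_t\ge|a|-\xi-C(\xi+\lambda).
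\]
Now sum over the coordinates and use $C\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adam}}

\begin{proof}
By Lemma~\ref{lem:sign}, $\norm{\theta_t}_\infty\le1+C\tau$ for all $t\le T+1$. So Lemma~\ref{lem:smooth} applies along the whole trajectory, with the constant $G$ of the theorem.

Single-sample gradients have Euclidean norm at most $G$. Hence
\[
\E\norm{g_s-\nabla f(\theta_s)}_1\le\sqrt d\,\big(\E\norm{g_s-\nabla f(\theta_s)}_2^2\big)^{1/2}\le G\sqrt{d/B}.
\]
Also, $\norm{\nabla f(\theta_s)-\nabla f(\theta_t)}_1\le CG^2\eta(t-s)$. Therefore
\[
\E\sum_{s\le t}\beta^{t-s}\norm{g_s-\nabla f(\theta_t)}_1\le\frac{G\sqrt{d/B}+CG^2\eta}{(1-\beta)^2}.
\]
Lemma~\ref{lem:smooth} also gives $f(\theta_{t+1})\le f(\theta_t)-\eta\langle\nabla f(\theta_t),u_t\rangle+C^2G^2\eta^2/2$. Combining these bounds with Lemma~\ref{lem:sign},
\begin{align}\label{eq:descent}
\E f(\theta_{t+1})\le\E f(\theta_t)-\eta\,\E\norm{\nabla f(\theta_t)}_1+\eta\mathcal E,\qquad \mathcal E:=C_\beta\big(G\sqrt{d/B}+G^2\eta+d\lambda\big).
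\end{align}
By the parameter choices, $\mathcal E\le3C_\beta\epsilon'=\epsilon/(2\tau)$.

We have $f(\theta_1)=\iota$, $f\ge0$ and $\tau\ge2\iota/\epsilon\ge1$. Summing \eqref{eq:descent} over $t$ gives $\frac1T\sum_t\E\norm{\nabla f(\theta_t)}_1\le\iota/\tau+\mathcal E\le\epsilon$.

For the loss, let $r_t=D+C\eta(t-1)$. The function $f$ is convex in $W$, and $\norm{W_t}_\infty\le C\eta(t-1)$. Comparing $W_t$ with the best head of size $D$ for the body $\omega_t$ gives
\[
f(\theta_t)-f_D^\circ\le r_t\norm{\nabla f(\theta_t)}_1 .
\]
Thus $\Delta_t:=\E f(\theta_t)-f_D^\circ$ satisfies $\Delta_{t+1}\le(1-\eta/r_t)\Delta_t+\eta\mathcal E$. Here $\eta\le1\le r_t$ and $\Delta_1\le\iota$. Finally,
\[
\sum_{t\le T}\frac\eta{r_t}\ge\int_0^\tau\frac{ds}{D+Cs}\ge\frac1C\log\frac\tau D=\log\frac{2\iota}\epsilon .
\]
We conclude that $\Delta_{T+1}\le\iota\cdot\epsilon/(2\iota)+\tau\mathcal E\le\epsilon$.
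\end{proof}

\section{Lower bounds for SGD}

In this section, $V$ is large in terms of $\delta$ and $\nu$, and constants in $\cO(\cdot)$ depend only on $\nu$. By Assumption~\ref{ass:data}, a sample can be generated as follows. Draw $x$, and \emph{mark} the sample independently with probability $\nu$. If it is marked, draw $y$ from $q$. Otherwise draw $y$ from $(P(\cdot\mid x)-\nu q)/(1-\nu)$. The method does not see the marks.

\subsection{Proofs of Lemmas~\ref{lem:neglect} and~\ref{lem:cost}}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:neglect}]
In case (a), let $\cS=\{c:\max_{x\in\cX'}|z_c(x)|>1\}$, so that $|\cS|\le M\le V/2$. At least $V/2$ logits lie in $[-1,1]$. Hence $p_\theta(c\mid x)\le2e^2/V\le15/V$ for $c\notin\cS$. In case (b), at least $V/2$ tokens share one probability, which is therefore at most $2/V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $\cN=\{c:M<c\le V^{1-\delta/8}\}\setminus\cS$. The sum of $1/c$ over this range is at least $\delta\iota/8-1$. Removing $\cS$ lowers the sum by at most $1$. Hence, for $x\in\cX'$,
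\[
P(\cN\mid x)\ge\nu\,\frac{\delta\iota/8-2}{\iota+1}=\nu\Big(\frac\delta8-o(1)\Big),\qquad p_\theta(\cN\mid x)\le15V^{-\delta/8}.
\]
This proves the first claim. Adding $\delta\iota/8$ to the logits in $\cN$ multiplies the partition function by at most $1+V^{\delta/8}p_\theta(\cN\mid x)\le16$. So the expected loss given $x$ falls by at least $P(\cN\mid x)\,\delta\iota/8-\log16\ge\nu\delta^2\iota/70$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sgd}}\label{app:sgd}

\begin{proof}
It suffices to show that, with the stated probability, $\theta_t$ neglects the tail on $\cX$ whenever the run has not blown up by time $t$. Indeed, the entries of $\nabla_bf$ sum to zero, so part 1 of Lemma~\ref{lem:cost} then gives $\norm{\nabla_bf}_1\ge\nu\delta/5$. The change in part 2 can be made through $b$, and the resulting loss is still at least $\Ent(y\mid x)$.

Let $r=2$ in the momentum-free case with $BT^2\le V^{2-\delta}$, and $r=2T$ otherwise. Set
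\[
\Lambda=V^{\delta/16},\qquad w=\frac1{400\iota}\sqrt{\nu B/r}.
\]

\paragraph{Small batches: $w<1$.}
Here $B=\cO(r\iota^2)$. In the momentum-free case, $BT=\sqrt B\sqrt{BT^2}=\cO(\iota V^{1-\delta/2})$. Otherwise, $BT=(BT^5)^{1/3}(B/T)^{2/3}=\cO(\iota^2V^{2/3})$. In both cases at most $M$ tokens ever occur as labels. By induction, all other tokens have identical rows in $W_t$, since identical rows give identical logits and identical gradient rows. So Lemma~\ref{lem:neglect}(b) applies.

\paragraph{Large batches: $w\ge1$.}
Let $N_s'$ and $N_s''$ count the labels of the marked and unmarked samples in batch $s$. Let $\bar p_s$ be the average of $p_{\theta_s}(\cdot\mid x)$ over the contexts in that batch. The bias gradient is $g_s^b=\bar p_s-(N_s'+N_s'')/B$.

Let $\cL_s$ be the span of $\bar p_s$ and $N_s''$. If $r=2T$, we also include $g_1^b,\dots,g_{s-1}^b$. Then $\dim\cL_s\le r$. Condition on the internal randomness, the earlier batches, and everything in batch $s$ except the marked labels. This fixes $\cL_s$ and the number $m\le B$ of marked samples, and the marked labels remain independent draws from $q$.

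Except with probability $e^{-\nu B/8}$, we have $m\ge\nu B/2$. Lemma~\ref{lem:slab} then applies with $n=1$, because $K=J\le9r\iota\le V/2$. Since $\nu B\ge(400\iota)^2$ and $T\le V$, its conclusion holds for all $s\le T$ with probability at least $1-1/V$. We work on this event.

Suppose the run has not blown up by time $t$, and let $s<t$ with $\eta_s>0$. Rearranging the update of the bias gives
\[
N_s'=\Big(B\bar p_s-N_s''+\frac B{\eta_s}\sum_{j<s}\alpha_{s,j}g_j^b\Big)+\frac B{\eta_s}(b_{s+1}-b_s).
\]
The first term lies in $\cL_s$, and the second has $\ell_\infty$ norm at most $2B\Lambda/\eta_s$. By Lemma~\ref{lem:slab} this bound must exceed $w$. Therefore
\[
\eta_s\le2B\Lambda/w=\cO(\Lambda\iota\sqrt{Br}).
\]
At most $T$ coefficients are non-zero in the momentum-free case, and at most $T^2$ otherwise. Each coefficient used before time $t$ is at most $\max_{s<t}\eta_s$. In both cases,
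\[
\sum_{j\le s<t}\alpha_{s,j}=\cO(\Lambda\iota V^{1-\delta/2}).
\]
The head gradient of one sample is $(p-e_y)h^\top$, so $\norm{\Gamma_j}_1\le2\Lambda$ for $j<t$. It follows that
\[
\sum_c\max_x|z_c(x)|\le\Lambda\norm{W_t}_1=\cO(\Lambda^3\iota V^{1-\delta/2})=\cO(\iota V^{1-5\delta/16})\le M .
\]
So Lemma~\ref{lem:neglect}(a) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tabular}}\label{app:tabular}

\begin{proof}
Fix $x\in\cX_\delta$ and let $\bar B=B\mu(x)$, so that $\bar BT^8\le V^{2-\delta}$. Let $z_t$ and $p_t$ be the logits and the prediction at $x$ at time $t$. We show that, with probability at least $0.9$,
\begin{align}\label{eq:goal}
\mathrm{KL}\big(P(\cdot\mid x)\,\|\,p_t\big)\ge\nu\delta^2\iota/70\qquad\text{for all }t\le T+1 .
\end{align}
The excess risk is the $\mu$-average of these divergences, so this proves the theorem. By part 2 of Lemma~\ref{lem:cost}, the inequality holds whenever $\theta_t$ neglects the tail on $\{x\}$.

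Let $B_s$ be the number of samples with context $x$ in batch $s$. Let $N_s=N_s'+N_s''$ count their labels, split into marked and unmarked ones. The gradient with respect to the logits at $x$ is $(B_sp_s-N_s)/B$. Hence
\begin{align}\label{eq:logits}
z_t=\frac1B\sum_{s<t}a_{t,s}(N_s-B_sp_s),\qquad a_{t,s}:=\sum_{j=s}^{t-1}\alpha_{j,s}\ge\eta_s .
\end{align}
Set $r=3T$, $n=2T$ and $w=\frac1{400\iota}\sqrt{\nu\bar B/(n^3r)}$, and note that $n^3r=24T^4$.

\paragraph{Small batches: $w<1$.}
Here $\bar B/T^4=\cO(\iota^2)$. The expected number of samples with context $x$ in the whole run is
\[
\bar BT=(\bar BT^8)^{5/12}(\bar B/T^4)^{7/12}=\cO(\iota^2V^{5/6-5\delta/12})=o(M).
\]
By Markov's inequality, there are at most $M$ of them with probability at least $0.9$. Tokens that never follow $x$ have equal logits, so Lemma~\ref{lem:neglect}(b) gives \eqref{eq:goal}.

\paragraph{Large batches: $w\ge1$.}
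Now $\bar B\ge1$, so $T\le V^{1/4}$. With $J$, $K=2TJ$ and $\cC$ as in Lemma~\ref{lem:slab}, we have $K\le54T^2\iota\le V/2$. For $s\le T$, define
\[
\cL_s=\operatorname{span}\big(\{\mathbf 1,\,N_s''\}\cup\{p_j:j\le s\}\cup\{N_j:j\le T,\ j\ne s\}\big).
\]
Its dimension is at most $2T+1\le r$. Condition on the internal randomness and on all the data, except the marked labels with context $x$ in batch $s$. This fixes $\cL_s$, because $p_1,\dots,p_s$ depend only on earlier batches. The excluded labels remain independent draws from $q$.

Except with probability $2e^{-\nu\bar B/8}$, we have $B_s\le2\bar B$ and at least $\nu\bar B/2$ of these samples are marked. So with probability at least $0.9$, for every $s\le T$, we have $B_s\le2\bar B$ and the conclusion of Lemma~\ref{lem:slab} holds for $N_s'$ and $\cL_s$. We work on this event.

Fix $t\in\{2,\dots,T+1\}$; for $t=1$ the logits vanish and the tail is neglected. Let $s^*<t$ maximize $\eta_s$, and write $\eta=\eta_{s^*}$. By Definition~\ref{def:scalar}, $a_{j,s}\le T\eta$ for all $s<j\le t$. We consider two cases.

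\emph{Case 1: $\eta\le2B\iota^3/w$.} By \eqref{eq:logits},
\[
\norm{z_t}_1\le\frac{4T^2\eta\bar B}B\le\frac{8T^2\iota^3\bar B}w=\cO\big(\iota^4T^4\sqrt{\bar B}\big)=\cO(\iota^4V^{1-\delta/2})\le M .
\]
So Lemma~\ref{lem:neglect}(a) applies.

\emph{Case 2: $\eta>2B\iota^3/w$.} Say that $c\in\cC$ \emph{returns} at time $j$ if $j$ is the first time in $\{s^*+1,\dots,t\}$ with $p_j(c)\ge e^{-\iota^3}$. Fix such a time $j$, and let $Z_j=\sum_ce^{z_j(c)}$, so that $z_j=\log p_j+(\log Z_j)\mathbf 1$. Solving \eqref{eq:logits} for $N_{s^*}'$ gives
\[
N_{s^*}'=v+\frac B{a_{j,s^*}}\log p_j+\sum_{s^*<s<j}\frac{a_{j,s}}{a_{j,s^*}}B_sp_s ,
\]
where
\[
v=-N_{s^*}''+\frac1{a_{j,s^*}}\Big(B(\log Z_j)\mathbf 1-\sum_{s<j,\,s\ne s^*}a_{j,s}N_s+\sum_{s\le s^*}a_{j,s}B_sp_s\Big)\in\cL_{s^*}.
\]
Suppose $c$ returns at time $j$. Then $|\log p_j(c)|\le\iota^3$, and $p_s(c)<e^{-\iota^3}$ for $s^*<s<j$. Using $a_{j,s^*}\ge\eta$ and $\bar BT^2\le V^2$, we get
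\[
|N_{s^*}'(c)-v_c|\le\frac{B\iota^3}\eta+2\bar BT^2e^{-\iota^3}\le\frac w2+\frac12\le w .
\]
The vector $v$ is the same for all these tokens. By Lemma~\ref{lem:slab}, fewer than $J$ tokens return at time $j$.

There are at most $T$ possible times, so fewer than $TJ=K/2$ tokens ever return. Hence at least $K/2$ tokens $c\in\cC$ have $p_t(c)<e^{-\iota^3}$. Each has $P(c\mid x)\ge\nu/(4K\iota)$, so the expected loss given $x$ is at least $\nu\iota^2/8$. The entropy of $P(\cdot\mid x)$ is at most $\iota$. Therefore the divergence in \eqref{eq:goal} is at least $\nu\iota^2/8-\iota\ge\nu\delta^2\iota/70$, which completes the proof.
\end{proof}

\end{document}
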